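# The invariance principle for non-homogeneous random walks with critical drift: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Markov chains in $\mathbb R^d$ whose increment from $x$ has, asymptotically, covariance $a(x/|x|)$ and mean $b(x/|x|)/|x|$. The coefficients are bounded and measurable, and $a$ is uniformly elliptic. We prove that the invariance principle holds for this class of chains if and only if the martingale problem for $a$ is well posed away from the origin. This is so for every continuous $a$, and for every measurable $a$ when $d\le3$. It can fail in every dimension $d\ge4$. No further condition on $b$ is needed. An effective dimension $\delta(a,b)\in\mathbb R$ decides whether the limit avoids the origin, leaves it instantly, or is absorbed there. It also classifies recurrence away from the critical values.

## 1. Introduction

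Throughout, $d\ge2$, $\mathbb S$ is the unit sphere, $\mathbb R^d_*=\mathbb R^d\setminus\{0\}$, $\hat x=x/|x|$ and $B_r=\{|x|\le r\}$. Let $X$ be a Markov chain on an unbounded Borel set $\mathbb X\subset\mathbb R^d$, and put
$$\Delta=X_1-X_0,\qquad \mu(x)=E_x\Delta,\qquad M(x)=E_x[\Delta\Delta^\top].$$

### Previous results

Georgiou, Mijatović and Wade [GMW] proved that $n^{-1/2}X_{\lfloor nt\rfloor}$ converges to the unique weak solution of $dZ=a(\hat Z)^{1/2}dW$, $Z_0=0$. They assume that:

- $\Delta$ has bounded fourth moments, $\mu\equiv0$, and $\inf\operatorname{tr}M>0$;
- $M(x)-a(\hat x)\to0$ as $|x|\to\infty$, with $a$ positive definite and $C^\infty$;
- $a(\theta)\theta=U\theta$ and $\operatorname{tr}a(\theta)=V$ on $\mathbb S$, for constants $0<U<V$.

The last assumption makes $|Z|$ a multiple of a Bessel process and gives $Z$ a skew-product structure. Recurrence for zero drift and constant radial and total variances was classified in [GMMW].

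Other work reaches further when there is no drift. Weak uniqueness holds for uniformly elliptic coefficients that are continuous except at a point [CEF, K92], or constant on the pieces of a finite polyhedral partition [BP]. Krylov and Liptser [KL] identify diffusion limits when the coefficients are locally bounded and their discontinuities form a null set. We therefore regard the zero-drift case with such $a$ as essentially known.

Drift of order $1/|x|$ is critical. It survives scaling, and Girsanov's theorem cannot remove it at the origin. On the half-line the theory is due to Lamperti [L]; see also [BK, DKW]. In higher dimensions there are results on entrance laws of self-similar processes [KRSY], and on SDEs with critical singularities satisfying a smallness condition (see [BoK] and its references). I know of no invariance principle for general direction-dependent critical drift.

### Setting

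A *profile* is a pair $(a,b)$ of bounded Borel functions on $\mathbb S$, where $b$ is $\mathbb R^d$-valued and $a$ is symmetric with $a\ge\kappa I$ for some $\kappa>0$. Extend both by $a(x)=a(\hat x)$ and $b(x)=b(\hat x)$, and let
$$Lf=\tfrac12\,a:\nabla^2f+|x|^{-1}\,b\cdot\nabla f .$$

A *solution* is a continuous $\mathbb R^d$-valued process $Z$ such that $f(Z_t)-\int_0^tLf(Z_s)\,ds$ is a martingale for all $f\in C_c^\infty(\mathbb R^d_*)$. It is *non-sticky* if it a.s. spends zero Lebesgue time at $0$. Let $\zeta$ be the hitting time of $0$. Our condition on the profile is:

**(W)** For each $x\ne0$, all solutions from $x$ have the same law up to time $\zeta$.

A *cube* is a set $z+[0,1)^d$ with $z\in\mathbb Z^d$. For a function $g$, let $\bar g(x)$ be its average over the cube containing $x$. We say that $X$ *has profile* $(a,b)$ if the following hold.

- **(H1)** $\sup_xE_x[|\Delta|^2;|\Delta|>K]\to0$ as $K\to\infty$.
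- **(H2)** For some $c>0$ and all large $|x|$, $M(x)\ge cI$ and $|x||\mu(x)|\le1/c$.
- **(H3)** $\int_{B_R}e(y)\,dy=o(R^d)$. Here $e(y)$ is the supremum of
$$|M(x)-\bar a(x)|+\big||x|\mu(x)-\bar b(x)\big|$$
over $x\in\mathbb X$ in the cube containing $y$, with $\sup\emptyset=0$.

By (H1) and (H2), $e$ is bounded. On $\mathbb Z^d$, (H3) says that $M(\lfloor Ry\rfloor)\to a(y)$ and $|Ry|\mu(\lfloor Ry\rfloor)\to b(y)$ in $L^1_{\rm loc}$. In particular, no convergence is required on a set of density zero.

To exclude traps in bounded sets we use:

**(N)** For every $R$, the mean exit time from $B_R$ is bounded over starting points in $\mathbb X\cap B_R$.

### Results

**Theorem 1.** *Let $(a,b)$ satisfy (W). There is a number $\delta=\delta(a,b)\in\mathbb R$ with the following properties.*

**(i) The limit.** *If $\delta>0$, there is exactly one law $\mathbf P_x$ of a non-sticky solution from each $x\in\mathbb R^d$. If $\delta\le0$, there is exactly one law $\mathbf P_x$ of a solution from $x$, and it is absorbed at $0$. The family $(\mathbf P_x)$ is strong Markov and has Brownian scaling. From $x\ne0$, the origin is a.s. hit if $\delta<2$ and a.s. avoided if $\delta\ge2$.*

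**(ii) Invariance principle.** *Let $X$ have profile $(a,b)$ and start from $x_n\in\mathbb X$, where $x_n/\sqrt n\to x\in\mathbb R^d$. If (N) holds, or if $\delta\le0$, then*
$$(n^{-1/2}X_{\lfloor nt\rfloor})_{t\ge0}\Rightarrow\mathbf P_x\tag{1.1}$$
*in Skorokhod space. If $\delta>0$ and (N) is not assumed, (1.1) holds if and only if*
$$\frac1n\sum_{m<nT}P_{x_n}(|X_m|\le R)\to0\quad\text{for all }R,T.\tag{1.2}$$

**(iii) Recurrence.** *Let $X$ have profile $(a,b)$, and let $\tau_R$ be its hitting time of $B_R$.*

- *If $\delta<2$, then for some $R$, $\tau_R<\infty$ a.s. from every starting point.*
- *If $\delta<0$, then for some $R$ and $C$, $E_x\tau_R\le C|x|^2$ for all $x$.*
- *If $\delta>0$, then for every $R$, $E_x\tau_R=\infty$ for all large $|x|$.*
- *If $\delta>2$, (N) holds, and $\sup_xE_x|\Delta|^{2+\eta}<\infty$ for some $\eta>0$, then $|X_m|\to\infty$ a.s.*

**Theorem 2.**

**(a)** *Condition (W) does not depend on $b$. It holds if $a$ is continuous, or constant on each piece of a finite partition into polyhedral cones. If $d\le3$, it holds for every profile.*

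**(b)** *If (W) fails, there are a point $x\neq0$ and a chain with profile $(a,b)$, with bounded fourth moments and satisfying (N), whose rescalings started from $X_0=\sqrt n\,x$ do not converge in law.*

**(c)** *For every $d\ge4$ and $0<U<V$, (W) fails for some profile with $a(\theta)\theta=U\theta$ and $\operatorname{tr}a=V$.*

Beyond the results above, these theorems give:

1. arbitrary critical drifts, with the exact absorption threshold, including the borderline case $\delta=0$;
2. coefficients that may be discontinuous everywhere, approached only in density;
3. a necessary and sufficient condition, and the exact range of dimensions in which it is automatic;
4. a recurrence classification for general profiles.

They also replace fourth moments by (H1).

**The theorem of [GMW] is a special case.** Its assumptions give (H1)–(H3) with $b=0$. They also give (N). Indeed, let $\tau$ be the exit time from $B_R$, let $v=\inf\operatorname{tr}M$, and let $\epsilon(K)$ be the supremum in (H1). For $x\in B_R$,
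$$vE_x(\tau\wedge m)\le E_x|X_{\tau\wedge m}|^2\le2R^2+2K^2+2\epsilon(K)E_x(\tau\wedge m),$$
and we take $K$ large. Proposition 7 below gives $\delta=V/U$. Finally, weak solutions of $dZ=a^{1/2}dW$ are non-sticky by Krylov's estimate.

## 2. Tools

Constants $c,C>0$ may change from line to line. We use the following published results.

**(T1) Martingale problems** [SV, Ch. 6; EK, §§4.4–4.6]. Until it leaves an open set $G\Subset\mathbb R^d_*$, a solution is an Itô process with diffusion matrix $a(Z)$ and drift $b(Z)/|Z|$.

Given the past at a finite stopping time, the shifted process is a.s. a solution, and it is non-sticky if $Z$ is. Hence, in either class, uniqueness of one-dimensional marginals from every point implies uniqueness in law and the strong Markov property.

Condition (W) is equivalent to uniqueness of the problem stopped on leaving $G$, for all such $G$. It suffices to check this in a neighbourhood of each point. It holds there if the coefficients agree there with those of a well-posed problem on $\mathbb R^d$.

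**(T2) Krylov's estimate and stability** [K80, Ch. 2]. An Itô process with bounded drift and bounded, uniformly elliptic diffusion matrix satisfies
$$E\int_0^\tau|g(Z_t)|\,dt\le C\|g\|_{L^d}.$$
Here $\tau$ is the exit time from a ball, and $C$ depends only on $d$, the bounds and the radius. Weak solutions exist for Borel coefficients with such bounds. If coefficients with common bounds converge a.e., their weak solutions from a given point are tight, and every limit solves the limiting equation.

**(T3) Krylov–Safonov estimates** [GT, Cors. 9.24, 9.25]. Solutions of uniformly elliptic non-divergence equations with bounded lower-order coefficients satisfy interior Hölder estimates. Nonnegative solutions satisfy Harnack's inequality. The constants do not depend on the smoothness of the coefficients.

**(T4) Brenier–McCann** [V, Thms. 2.12, 4.8]. Let $g\ge0$ be bounded and compactly supported, with $\int g^d=|B_1|$. There is a convex $1$-Lipschitz function $v$ on $\mathbb R^d$ whose gradient transports $g^d\,dx$ to Lebesgue measure on $B_1$. Its Alexandrov Hessian has determinant $g^d$ a.e. on $\{g>0\}$.

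**(T5) Uniqueness.** The driftless martingale problem on $\mathbb R^d$ with bounded, uniformly elliptic Borel coefficients is well posed in each of these cases: the coefficients are continuous [SV]; they are constant on the pieces of a finite polyhedral partition [BP]; $d=2$ [K69].

**(T6) Non-uniqueness** [N, S]. On a closed ball in $\mathbb R^m$, $m\ge3$, there are two sequences $c^{0,k},c^{1,k}$ of smooth matrix fields with the following properties. They have common ellipticity bounds and the same a.e. limit. For some common continuous boundary data, the solutions of $c^{i,k}:\nabla^2u^{i,k}=0$ converge uniformly to different limits $u^0\ne u^1$.

We also need two elementary observations. First, $rZ_{t/r^2}$ is a solution whenever $Z$ is. Second:

**(E)** For a solution started in a smooth domain $G\Subset\mathbb R^d_*$, the exit time and exit position are a.s. continuous functionals of the path.

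To see this, apply Dynkin's formula to $e^{\beta x_1}$ with $\beta$ large. This shows that the exit time has finite mean. Near $\partial G$, the signed distance to $\partial G$ is a nondegenerate Itô process with bounded drift. So the path leaves $\overline G$ immediately after reaching $\partial G$, which gives (E).

## 3. Every limit point is a solution

In this section $X$ has profile $(a,b)$, and (W) is not assumed. For $f\in C_c^\infty(\mathbb R^d_*)$, put
$$L_Nf(x)=N^2E_x[f(X_1/N)-f(x/N)].$$
The Taylor remainder is at most $CE_x[|\Delta|^2(1\wedge|\Delta|/N)]$. By (H1), uniformly in $x$ as $N\to\infty$,
$$L_Nf(x)=\tfrac12M(x):\nabla^2f(x/N)+N\mu(x)\cdot\nabla f(x/N)+o(1).\tag{3.1}$$
In particular, $L_Nf$ is uniformly bounded.

Since $2x\cdot\mu(x)+\operatorname{tr}M(x)\le C$, every finite stopping time $\tau$ satisfies
$$E_x|X_\tau|^2\le|x|^2+CE_x\tau.\tag{3.2}$$

Next take $f(y)=e^{\beta y_1}$ on $\{1/5<|y|<5\}$, with $\beta$ large. By (3.1) and (H2), $L_Nf\ge c$ on $\{N/4<|y|<4N\}$ for large $N$. Hence, for large $|x|$,
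$$E_x\min\{m:|X_m|\notin(|x|/4,4|x|)\}\le C|x|^2.\tag{3.3}$$

The next lemma is an Alexandrov–Krylov estimate that holds down to unit scale, for unbounded jumps. Using a convex Monge–Ampère potential is the classical idea behind (T2). Here we smooth it with an exponential kernel, which removes the Taylor error.

**Lemma 3.** *Let $A\subset\mathbb R^d_*$ be compact and let $T>0$. For all large $N$, all $x\in\mathbb X$, and all $g\ge0$ that are constant on cubes and vanish off $NA$,*
$$E_x\sum_{m<TN^2}g(X_m)\le C_{A,T}\,N\|g\|_{L^d}.$$

*Proof.* Normalise $\int g^d=|B_1|$ and take $v$ from (T4). Its distributional Hessian is a positive semidefinite matrix measure that dominates the Alexandrov Hessian. By the arithmetic–geometric mean inequality, $\operatorname{tr}\nabla^2v\ge d\,g$ as measures.

Let $k$ be the probability density proportional to $\exp(-\sqrt{1+|y|^2})$, and set $w=v*k-(v*k)(0)$. Then $w$ is smooth, convex and $1$-Lipschitz. Since $k(y+h)\ge e^{-|h|}k(y)$ and $g$ is constant on cubes,
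$$\nabla^2w(x+h)\ge e^{-|h|}\nabla^2w(x),\qquad\operatorname{tr}\nabla^2w(x)\ge cg(x).$$
Taylor's formula therefore gives
$$w(x+\Delta)-w(x)\ge\nabla w(x)\cdot\Delta+\tfrac12e^{-|\Delta|}\Delta^\top\nabla^2w(x)\Delta.$$
By (H1) and (H2), $E_x[e^{-|\Delta|}\Delta\Delta^\top]\ge cI$ for large $|x|$. Write $\partial f=f(X_1)-f(x)$. For large $|x|$ we obtain
$$E_x\partial w\ge cg(x)-C/|x|.$$

Choose $\chi\in C_c^\infty(\mathbb R^d_*)$ with $0\le\chi\le1$ and $\chi=1$ on $A$. With $\chi_N=\chi(\cdot/N)$,
$$\partial(\chi_Nw)=\chi_N(x)\,\partial w+w(x)\,\partial\chi_N+\partial\chi_N\,\partial w.$$
The first term has mean at least $cg(x)-C/N$. For the second, $|w(x)|\le|x|$ and
$$|E_x\partial\chi_N|\le C(N+|x|)^{-2}.$$
This follows from (3.1) when $|x|\le CN$, and from Chebyshev's inequality otherwise. The third term is bounded in modulus by $C|\Delta|^2/N$.

Thus $E_x\partial(\chi_Nw)\ge cg(x)-C/N$ for every $x$. Sum along the chain and use $|\chi_Nw|\le CN$. ∎

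**Proposition 4.** *Let $N\to\infty$ along a sequence, with starting points $x_N$ such that $x_N/N\to x$. The processes $Y^N_t=X_{\lfloor N^2t\rfloor}/N$ are tight, and every limit is a solution from $x$.*

*Proof.* Compact containment follows from (3.2). By (H1) and a union bound, the largest jump of $Y^N$ on $[0,T]$ tends to zero in probability.

For $f\in C_c^\infty(\mathbb R^d_*)$, both $L_Nf$ and $L_N(f^2)$ are bounded. So for bounded stopping times $\tau$,
$$E|f(Y^N_{\tau+h})-f(Y^N_\tau)|^2\le C(h+N^{-2}).$$
By Aldous's criterion, $f(Y^N)$ is tight. On any ball, each coordinate function is a uniform limit of such $f$. Hence $Y^N$ is tight, with continuous limits.

Let $Z$ be a limit. Take a continuous $h\ge0$ supported in a fixed annulus, and apply Lemma 3 to the cubewise supremum of $h(\cdot/N)$. In the limit,
$$E\int_0^Th(Z_t)\,dt\le C\|h\|_{L^d}.\tag{3.4}$$
This bound on the occupation measure extends to Borel $h$.

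Fix $f\in C_c^\infty(\mathbb R^d_*)$ and $\eta>0$. Choose continuous $a',b'$ within $\eta$ of $a,b$ in $L^d(\mathbb S)$, and let $L'$ be the corresponding operator. By (3.1) and uniform continuity,
$$|L_Nf(y)-L'f(y/N)|\le o(1)+Cg_N(y).$$
Here $g_N=e+\overline{|a-a'|}+\overline{|b-b'|}$ on cubes meeting $N\operatorname{supp}f$, and $g_N=0$ elsewhere. By (H3), the boundedness of $e$, and Jensen's inequality, $\limsup N^{-1}\|g_N\|_{L^d}\le C\eta$.

Let $s<t\le T$, and let $\Phi$ be a continuous function of finitely many path values up to time $s$, with $|\Phi|\le1$. The discrete martingale property, Lemma 3 and the continuity of $L'f$ give
$$\Big|E\Big[\Phi(Z)\Big(f(Z_t)-f(Z_s)-\int_s^tL'f(Z_u)\,du\Big)\Big]\Big|\le C\eta.$$
By (3.4), replacing $L'$ by $L$ costs at most $C\eta$. Let $\eta\to0$. ∎

Define the *Gaussian chain* on $\mathbb R^d$ by taking normal increments with mean $\bar b(x)/(1+|x|)$ and covariance $\bar a(x)$. It has profile $(a,b)$ and satisfies (N). By Proposition 4, solutions therefore exist from every point.

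## 4. The effective dimension

In Sections 4–6 we assume (W). Write $Q_x$ for the law, and the expectation, of a solution from $x\neq0$ stopped at $\zeta$. This family is strong Markov and has Brownian scaling.

Let
$$\sigma=\inf\{t:|Z_t|\notin(|Z_0|/2,2|Z_0|)\},$$
and let $0=\sigma_0<\sigma_1<\cdots$ be its iterates. By path continuity, $\sigma_k\uparrow\zeta$.

A direct computation gives
$$L|x|^p=\tfrac p2|x|^{p-2}(\hat x^\top a\hat x)\big(p-2+D(\hat x)\big),\qquad D(\theta)=\frac{\operatorname{tr}a(\theta)+2b(\theta)\cdot\theta}{\theta^\top a(\theta)\theta}.\tag{4.1}$$
Start from $\mathbb S$ and apply Dynkin's formula to $(|y|-1)^2$, $e^{\beta y_1}$ and $|y|^{\pm\beta}$, with $\beta$ large. After scaling, this yields
$$c|x|^2\le Q_x[\sigma]\le C|x|^2,\qquad Q_x(|Z_\sigma|=2|x|)\ge c,\qquad Q_x(|Z_\sigma|=|x|/2)\ge c.\tag{4.2}$$

**Lemma 5.** *For each $\lambda_0\ge0$ there is a constant $H_{\lambda_0}$ with the following property. For $0\le\lambda\le\lambda_0$ and bounded Borel $g\ge0$, the function $u(\theta)=Q_\theta[e^{-\lambda\sigma}g(Z_\sigma)]$ satisfies*
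$$\sup_{\mathbb S}u\le H_{\lambda_0}\inf_{\mathbb S}u.$$
*For $\lambda=0$, the functions $u$ arising from continuous $g$ with $|g|\le1$ are equicontinuous on $\mathbb S$.*

*Proof.* First let $g$ be continuous. Cut off the drift near $0$ and mollify the coefficients. The corresponding functions solve $L^ku^k=\lambda u^k$ in $\{1/2<|y|<2\}$. Since $\mathbb S$ is connected, (T3) gives both assertions for $u^k$, uniformly in $k$. By (T2), (W) and (E), $u^k\to u$ pointwise on $\mathbb S$.

The Harnack bound is an inequality between measures, so it extends to Borel $g$. ∎

Put $H=H_0$.

**Lemma 6.** *For each $p\in\mathbb R$ there are $\rho(p)>0$ and a continuous $p$-homogeneous function $F_p$ on $\mathbb R^d_*$ such that*
$$H^{-1}|x|^p\le F_p(x)\le H|x|^p,\qquad Q_x[F_p(Z_\sigma)]=\rho(p)F_p(x).$$
*Moreover, $\log\rho$ is strictly convex, $\rho(0)=1$, and $\rho(p)\to\infty$ as $|p|\to\infty$.*

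*Proof.* Let $\mathcal T\phi(\theta)=Q_\theta[|Z_\sigma|^p\phi(\hat Z_\sigma)]$ and fix $\theta_0\in\mathbb S$. By Lemma 5, $\phi\mapsto\mathcal T\phi/\mathcal T\phi(\theta_0)$ is a continuous map of
$$\{\phi\in C(\mathbb S):H^{-1}\le\phi\le H\}$$
into a compact subset of itself. Schauder's theorem gives a fixed point $\phi$. Set $F_p(x)=|x|^p\phi(\hat x)$ and $\rho(p)=\mathcal T\phi(\theta_0)$.

Iteration shows that
$$\rho(p)=\lim_{k\to\infty}\big(Q_x|Z_{\sigma_k}|^p\big)^{1/k}.\tag{4.3}$$
Thus $\rho(0)=1$ and $\log\rho$ is Lipschitz. By (4.2), $\rho(p)\ge c2^{|p|}$.

Formula (4.3) also gives a comparison principle. If $F$ is comparable to $|x|^p$ and $Q_x[F(Z_\sigma)]\le rF(x)$ for all $x$, then $\rho(p)\le r$. The same holds with both inequalities reversed.

For $p\ne q$, let $F=\sqrt{F_pF_q}$. By Cauchy–Schwarz,
$$Q_\theta[F(Z_\sigma)]\le\sqrt{\rho(p)\rho(q)}\,F(\theta).$$
Suppose equality holds at some $\theta\in\mathbb S$. Then $(F_p/F_q)(Z_\sigma)$ is $Q_\theta$-a.s. constant. By Lemma 5, it equals the same constant from every point of $\mathbb S$. The eigenfunction equations then make $F_p/F_q$ constant on $\mathbb S$. So $|Z_\sigma|^{p-q}$ is a.s. constant, contradicting (4.2).

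The inequality is therefore strict, and uniformly so by continuity and compactness. The comparison principle gives $\rho(\frac{p+q}2)<\sqrt{\rho(p)\rho(q)}$. ∎

It follows that there is a unique $\gamma\in\mathbb R$ such that
$$\log\rho(p)\text{ has the same sign as }p(p-\gamma)\quad\text{for all }p.\tag{4.4}$$
We define
$$\boxed{\delta=2-\gamma.}$$
The number $\gamma$ is a probabilistic version of the homogeneity exponent of a fundamental solution; compare [ASS].

**Proposition 7.** *With $D$ as in (4.1), $\inf D\le\delta\le\sup D$. If $Lh=0$ for a positive $C^2$ function $h$ that is homogeneous of degree $p\ne0$, then $\delta=2-p$.*

*Proof.* Let $p\neq0$ and $p>2-\inf D$. By (4.1) and (4.2), $p(Q_\theta|Z_\sigma|^p-1)\ge c$ on $\mathbb S$. By comparison, $p\log\rho(p)>0$, so $p>\gamma$. Similarly, $p\neq 0$ and $p<2-\sup D$ imply $p<\gamma$.

For the last assertion, comparison with $h$ gives $\rho(p)=1$. ∎

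In particular, $\delta>1$ whenever $b=0$. For $a=I$ and $b(\theta)=\beta\theta$ we get $\delta=d+2\beta$, so every real value occurs in every dimension.

## 5. The diffusion at the origin

Let $T_r$ be the hitting time of $\{|x|=r\}$. For a solution from $0$ and $\epsilon>0$, define the following times. Let $S_1=T_\epsilon$. Let $\zeta_k$ be the first zero after $S_k$, and let $S_{k+1}$ be the first time after $\zeta_k$ at which $|Z|=\epsilon$.

By continuity, $S_k\to\infty$. On $\{S_k<\infty\}$, given the past, the path from $S_k$ to $\zeta_k$ has law $Q_{Z_{S_k}}$.

The next proof follows the ratio-limit idea of Bass and Pardoux [BP].

**Lemma 8.** *There is at most one law of a non-sticky solution from each point.*

*Proof.* Fix $\lambda>0$. For bounded Borel $f\ge0$ vanishing near $0$, put
$$u_f(x)=Q_x\int_0^\zeta e^{-\lambda t}f(Z_t)\,dt.$$
Let $f_0=\mathbf 1_{\{|x|\ge1\}}$ and $v=u_{f_0}$. By (4.2), $v>0$. By Lemma 5, $v$ is bounded away from zero on each sphere of radius at most $1/2$.

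Let $r\le1/2$ be so small that $f=0$ on $B_r$. Denote by $\ell_-(r)$ and $\ell_+(r)$ the infimum and supremum of $u_f/v$ on $\{|x|=r\}$. For $0<|x|<r$,
$$u_f(x)=Q_x[e^{-\lambda T_r}u_f(Z_{T_r});T_r<\zeta],$$
and the same holds for $v$. Hence $\ell_-(r)$ increases and $\ell_+(r)$ decreases as $r\downarrow0$.

The function $w=u_f-\ell_-(r)v$ is nonnegative on $B_r\setminus\{0\}$. It satisfies $w(x)=Q_x[e^{-\lambda\sigma}w(Z_\sigma)]$ when $|x|=r/2$. Applying Lemma 5, after scaling, to $w$ and $v$ gives
$$\ell_+(r/2)-\ell_-(r)\le H_\lambda^2\big(\ell_-(r/2)-\ell_-(r)\big).$$
The right side tends to zero. So $\ell_+$ and $\ell_-$ have a common limit $\ell(f)$, which depends only on $f$, $\lambda$ and $(Q_x)$.

Now let $Z$ be a solution from $0$, and put $\Lambda(f)=E\int_0^\infty e^{-\lambda t}f(Z_t)\,dt$. For small $\epsilon$,
$$\Lambda(f)=\sum_kE[e^{-\lambda S_k}u_f(Z_{S_k});S_k<\infty].$$
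Comparing with the same formula for $f_0$ gives
$$\ell_-(\epsilon)\Lambda(f_0)\le\Lambda(f)\le\ell_+(\epsilon)\Lambda(f_0).$$
Therefore $\Lambda(f)=\ell(f)\Lambda(f_0)$. If $Z$ is non-sticky, then
$$1/\lambda=\Lambda(f_0)\lim_{r\downarrow0}\ell(\mathbf 1_{\{|x|>r\}}).$$
This determines $\Lambda(f_0)$, and hence $\Lambda$.

For a non-sticky solution from $x\neq0$, the corresponding expectation is $u_f(x)+Q_x[e^{-\lambda\zeta}]\Lambda(f)$. Laplace inversion determines the one-dimensional marginals, and (T1) completes the proof. ∎

**Lemma 9.**

1. *If $\delta<2$, then $Q_x(\zeta<\infty)=1$.*
2. *If $\delta\ge2$, then $Q_x(\zeta=\infty)=1$.*
3. *If $\delta\le0$, every solution from $0$ is identically zero.*

*Proof.* (1) Take $0<p<\min(\gamma,2)$. Since $\rho(p)<1$,
$$Q_x\sum_k|Z_{\sigma_k}|^p\le C|x|^p.$$
So the path is a.s. bounded. Also, by (4.2), for $|x|<r$,
$$Q_x[\zeta\wedge T_r]\le C\sum_kQ_x[|Z_{\sigma_k}|^2;\sigma_k<T_r]\le Cr^{2-p}|x|^p.\tag{5.1}$$
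Together these prove (1).

Before proving (2) and (3), we estimate hitting probabilities. Let $r=2^j|x|$ for an integer $j\ge0$. If $|Z_{\sigma_k}|$ never reaches $r$, then it a.s. tends to $0$, because each step doubles the radius with probability at least $c$. Optional stopping for $F_p(Z_{\sigma_k})$ therefore gives
$$Q_x(T_r<\zeta)\ge H^{-2}(|x|/r)^p\qquad(p>0,\ p\ge\gamma),\tag{5.2}$$
$$Q_x(T_r<\zeta)\le H^2(|x|/r)^\gamma\qquad(\gamma>0).\tag{5.3}$$

(2) Here $\gamma\le0$. In (5.2), let $p\downarrow0$ and then $j\to\infty$. This gives $Q_x(\zeta=\infty)\ge H^{-2}$ for every $x\ne0$. Since $\zeta=\lim\sigma_k$, Lévy's zero–one law along the times $\sigma_k$ shows that the probability is one.

(3) Here $\gamma\ge2$. Let $|x|=\epsilon=2^{-m}$. For $1\le j\le m$, count the duration of the step that starts at the first visit to radius $2^{-j}$. By (4.2) and (5.2),
$$Q_x[\zeta\wedge T_1]\ge c\sum_{j=1}^m4^{-j}(2^j\epsilon)^\gamma\ge cm\epsilon^\gamma.\tag{5.4}$$

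Let $Z$ be a solution from $0$, fix $t$, and set $K=\#\{k:S_k\le t\wedge T_1\}$. By (5.3),
$$P(T_1\le t)\le H^2\epsilon^\gamma EK.$$
The intervals $[S_k,\zeta_k\wedge T_1)$ with $k\le K$ are disjoint. They all end by the first time at or after $t\wedge T_1$ when $|Z|\in\{0,1\}$. By (5.1), this time has mean at most $t+C$. So (5.4) gives $cm\epsilon^\gamma EK\le t+C$.

Hence $P(T_1\le t)\le C(t+1)/m$ for every $m$, and $T_1=\infty$ a.s. By scaling, $T_r=\infty$ a.s. for every $r>0$. ∎

## 6. Proof of Theorem 1

Let $X$ have profile $(a,b)$. For the chain, define
$$\sigma=\min\{m:|X_m|\notin(|X_0|/2,2|X_0|)\},$$
with iterates $\sigma_k$. Set $F_p(0)=0$ for $p>0$ and $F_p(0)=\infty$ for $p<0$.

**Lemma 10.** *For $0<p\le2$,*
$$E_xF_p(X_\sigma)/F_p(x)\to\rho(p)\quad\text{as }|x|\to\infty.$$
*If $\sup_xE_x|\Delta|^{2+\eta}<\infty$, the same holds for $-\eta<p<0$, with $F_p\wedge1$ in place of $F_p$.*

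*Proof.* It suffices to consider sequences with $\hat x\to\theta$. By Proposition 4, (W) and (E), $X_\sigma/|x|$ converges in law to $Z_\sigma$ under $Q_\theta$. It remains to control overshoots.

If $|X_\sigma|>4|x|$, the last jump has length greater than $2|x|$ and at least $|X_\sigma|/2$. By (3.3) and (H1),
$$E_x[|X_\sigma|^2;|X_\sigma|>4|x|]\le4E_x\sigma\cdot\sup_yE_y[|\Delta|^2;|\Delta|>2|x|]=o(|x|^2).$$
This settles $0<p\le2$. Under the stronger moment assumption,
$$P_x(|X_\sigma|<|x|/4)\le CE_x\sigma\cdot|x|^{-2-\eta}\le C|x|^{-\eta}=o(|x|^p),$$
which settles $-\eta<p<0$. ∎

**Lemma 11.** *Let $\delta>0$ and $\max(\gamma,0)<p<2$. There are $R,C$ such that, for all $x$ and $n\ge1$,*
$$E_x\sum_{m<n}(1+|X_m|)^{p-2}\mathbf 1_{\{|X_m|>R\}}\le C(n+|x|^2)^{p/2}.$$
*Under (N), the indicator can be omitted.*

*Proof.* We have $\rho(p)>1$. Choose $R_1\ge1$ so that (3.3) holds for $|x|>R_1/2$ and, for $|x|>R_1$,
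$$E_xF_p(X_\sigma)-F_p(x)\ge c|x|^p\ge c'E_x\sum_{m<\sigma}(1+|X_m|)^{p-2}.\tag{6.1}$$
This is possible by Lemma 10 and (3.3).

Divide time into consecutive blocks. A block started outside $B_{R_1}$ has duration $\beta=\sigma$. We shall define the remaining blocks, and functions $G,h\ge0$, so that
$$E_xG(X_\beta)-G(x)\ge cE_x\sum_{m<\beta}h(X_m)\quad\text{for all }x.\tag{6.2}$$

*Without (N).* Take $\beta=1$ in $B_{R_1}$ and $G=\max(F_p,HR_1^p)$. The left side of (6.2) is nonnegative everywhere, by (6.1) and because $G$ is minimal on $B_{R_1}$.

Choose $R_2\ge R_1$ with $G=F_p$ off $B_{R_2}$. Put $R=2R_2$ and $h(y)=(1+|y|)^{p-2}\mathbf 1_{\{|y|>R\}}$. For $|x|\le R_2$, the right side of (6.2) vanishes. For $|x|>R_2$, (6.2) follows from (6.1).

*With (N).* Take $G=F_p$ and $h(y)=(1+|y|)^{p-2}$. Choose $R_3\ge R_1$ so that $F_p\ge HR_1^p+1$ off $B_{R_3}$. For $|x|\le R_1$, let $\beta$ be the exit time from $B_{R_3}$. For these $x$, the left side of (6.2) is at least $1$, and $E_x\beta$ is bounded. So (6.2) holds again.

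In both cases, let $\tau$ be the first block endpoint at or after $n$. By (3.3), and by (N) in the second case,
$$E_x[\tau-n\mid X_0,\dots,X_n]\le C(1+|X_n|^2).$$
Two applications of (3.2) give $E_x\tau\le C(n+|x|^2)$ and then $E_x|X_\tau|^2\le C(n+|x|^2)$.

Sum (6.2) over the blocks that begin before time $n$; there are at most $n$ of them. By Jensen's inequality,
$$cE_x\sum_{m<n}h(X_m)\le E_xG(X_\tau)\le C(n+|x|^2)^{p/2}.\qquad∎$$

### Parts (i) and (ii)

Suppose $\delta\le0$. By (W) and Lemma 9(3), the solution from each point is unique and is absorbed at $0$. Proposition 4 gives (1.1).

Suppose $\delta>0$. Under (N), Lemma 11 bounds the expression in (1.2) by $O(n^{p/2-1})$, so (1.2) holds.

Now assume only (1.2). Together with Lemma 11, it gives
$$\limsup_n\frac1n\sum_{m<nT}P_{x_n}(|X_m|<\epsilon\sqrt n)\le C\epsilon^{2-p}.$$
By lower semicontinuity, every limit $Z$ in Proposition 4 satisfies
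$$E\int_0^T\mathbf 1_{\{|Z_t|<\epsilon\}}\,dt\le C\epsilon^{2-p}.$$
So every limit is non-sticky. Applied to the Gaussian chain, this proves the existence of $\mathbf P_x$. Lemma 8 gives uniqueness, and hence (1.1).

Conversely, suppose (1.1) holds. For every $\epsilon>0$, the limit superior in (1.2) is at most $\int_0^T\mathbf P_x(|Z_t|\le\epsilon)\,dt$. This tends to zero with $\epsilon$, so (1.2) holds.

The strong Markov and scaling properties follow from uniqueness. The statements about hitting $0$ are Lemma 9(1) and (2).

### Part (iii)

*Case $\delta<2$.* Take $0<p<\min(\gamma,2)$. By Lemma 10, there are $r<1$ and $R$ such that $E_xF_p(X_\sigma)\le rF_p(x)$ for $|x|>R$. Let $\nu=\min\{k:X_{\sigma_k}\in B_R\}$. Then
$$E_x[F_p(X_{\sigma_k});k<\nu]\le r^kF_p(x).$$
Since $F_p\ge H^{-1}R^p$ off $B_R$, we get $\nu<\infty$ a.s.

*Case $\delta<0$.* Now $\rho(2)<1$, so we may take $p=2$ in the preceding argument. By (3.3),
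$$E_x\tau_R\le C\sum_kr^kF_2(x)\le C|x|^2.$$

*Case $\delta>0$.* We may assume that $R$ is large. Take $\max(\gamma,0)<p<2$ and let $\nu=\min\{k:X_{\sigma_k}\in B_{2R}\}$. Then $\sigma_\nu\le\tau_R$.

If $E_x\tau_R<\infty$, then $\nu<\infty$ a.s., and by (3.2) the submartingale $F_p(X_{\sigma_{k\wedge\nu}})$ is bounded in $L^{2/p}$. Optional stopping gives $F_p(x)\le H(2R)^p$. This is false for large $|x|$.

*Case $\delta>2$.* Take $\max(\gamma,-\eta)<p<0$ and $R$ large. Let $G=\min(F_p,H^{-1}R^p)$, which is maximal on $B_R$. Use blocks of duration $1$ in $B_R$ and $\sigma$ outside.

By Lemma 10, $G(X)$ is a bounded supermartingale along block endpoints, so it converges a.s. By (N), the chain is unbounded, and hence so are its positions at block endpoints. The limit of $G$ is therefore $0$, and those positions tend to infinity. Within a block the radius is at least half its initial value. Thus $|X_m|\to\infty$. ∎

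## 7. Proof of Theorem 2

### Part (a)

By (T1), condition (W) is local on $\mathbb R^d_*$, where the drift is locally bounded. Girsanov's theorem therefore lets us take $b=0$. The continuous, polyhedral and planar cases follow from (T5).

Let $d=3$. We reduce to coefficients that depend on two variables, a class studied analytically in [DK]. After a rotation, we may work in the cone $\{|(x_1,x_2)|<x_3\}$. Use the coordinates
$$y=(x_1,x_2)/x_3,\qquad s=\log x_3.$$
Then $x_3\partial_{x_i}=\partial_{y_i}$ for $i=1,2$, and $x_3\partial_{x_3}=\partial_s-y\cdot\nabla_y$. So $x_3^2L$ becomes a uniformly elliptic operator on $\{|y|<1\}\times\mathbb R$ whose coefficients are bounded and depend only on $y$. Extend it by the Laplacian for $|y|\ge1$.

Smooth coordinate changes and this time change preserve local uniqueness. It therefore suffices to prove well-posedness for the extended operator. Remove its drift by Girsanov's theorem, and take a block triangular square root of its diffusion matrix. The equation becomes
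$$dY=\alpha(Y)\,dW,\qquad dS=\beta(Y)\cdot dW+\eta(Y)\,dW',$$
where $(W,W')$ is a Brownian motion in $\mathbb R^2\times\mathbb R$.

By (T5), the law of $Y$ is unique. Also, $W=\int\alpha(Y)^{-1}dY$ is a functional of $Y$.

Let $h$ be a deterministic step function of compact support. Changing measure by
$$\exp\Big(\int h\,dW'-\tfrac12\int h^2\,dt\Big)$$
leaves $W$ a Brownian motion, so it leaves the law of $Y$ unchanged. These exponentials span a dense subspace of the square-integrable functionals of $W'$. Hence $Y$ and $W'$ are independent. This determines the law of $(Y,S)$. ∎

### Part (b)

We turn two different solutions into Markov kernels and use them on alternate scales. Passing to a Markov kernel with the same discounted occupation measure is a standard device in stochastic control.

**Step 1: time-one increments of solutions.** We claim that there are $R_0,C$ and a bounded function $\varepsilon$, constant on cubes, with $\int_{B_R}\varepsilon=o(R^d)$ and the following property. For every solution from $y$ with $|y|\ge R_0$, the increment $\Delta=Z_1-y$ satisfies
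$$E|\Delta|^4\le C,\qquad E\Delta\Delta^\top\ge\tfrac\kappa2I,\qquad|E\Delta\Delta^\top-\bar a(y)|+\big||y|E\Delta-\bar b(y)\big|\le\varepsilon(y).\tag{7.1}$$

Up to time $\sigma$, the coefficients are bounded uniformly in $y$. Thus all moments of $\Delta'=Z_{1\wedge\sigma}-y$ are bounded, and $P(\sigma\le1)=O(|y|^{-k})$ for every $k$.

Let $\psi\ge0$ be smooth, zero near $0$, and equal to $|x|^8$ off $B_1$. Then $L\psi\le C(1+\psi)$. Localisation and Gronwall's lemma give $E|Z_1|^8\le C|y|^8$. By Cauchy–Schwarz, $E|\Delta-\Delta'|^4=O(|y|^{-k})$ for every $k$.

Itô's formula for $\Delta'$ now gives
$$E\Delta\Delta^\top=E\int_0^{1\wedge\sigma}a(Z_t)\,dt+O(|y|^{-1}),\qquad|y|E\Delta=E\int_0^{1\wedge\sigma}b(Z_t)\,dt+O(|y|^{-1}).$$
The first two bounds in (7.1) follow.

On each cube, define $\varepsilon$ as the supremum of the left side of the third bound, over all $y$ in the cube with $|y|\ge R_0$ and all solutions from $y$. This function is bounded.

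Fix $K\geq1$ and let $|y|>2K$. The probability of leaving $y+B_K$ by time $1$ is at most $C/K$. By (T2), for large $|y|$,
$$\varepsilon(y)\le\frac CK+C_K\big\||a-\bar a(y)|+|b-\bar b(y)|\big\|_{L^d(y+B_{K+\sqrt d})}.$$
For fixed $K$, the average of the last norm over $y\in B_R$ tends to $0$ as $R\to\infty$. This is clear when $a,b$ are continuous on $\mathbb S$, and follows in general by approximation in $L^d(\mathbb S)$. Letting $K\to\infty$ proves the claim.

**Step 2: separating two solutions.** Take an open annulus $A\Subset\mathbb R^d_*$ centred at $0$, with exit time $\tau_A$. For $\lambda>0$ and $f\in C_c(A)$, put
$$\mathcal J(Z)=E\int_0^{\tau_A}e^{-\lambda t}f(Z_t)\,dt.$$
Suppose that all such quantities were determined by the starting point. Laplace inversion would determine the marginals of solutions killed on leaving $A$. Conditioning would then determine their laws, and exhausting $\mathbb R^d_*$ by annuli would give (W).

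Since (W) fails, we can fix $A,\lambda,f$, a point $x\in A$, and solutions $Z^0,Z^1$ from $x$ with $\mathcal J(Z^0)\ne\mathcal J(Z^1)$.

**Step 3: Markov kernels.** Let $Z$ be either of these solutions. For large $n$, put
$$Y_k=\sqrt n\,Z_{k/n},\qquad A_n=\sqrt n\,A,\qquad q=e^{-\lambda/n}.$$
Let $\nu_n$ be the exit time of $Y$ from $A_n$. Disintegrate the finite measure
$$\sum_kq^kP(k<\nu_n,\ Y_k\in dy,\ Y_{k+1}\in dy')=\mathfrak m(dy)\,\pi_n(y,dy').$$
Given the past, $Y_{k+1}$ has the time-one law of a solution from $Y_k$. The bounds (7.1) are preserved by mixtures. So $\pi_n(y,\cdot)$ satisfies them for $\mathfrak m$-a.e. $y$. On the exceptional set, use the kernel of the Gaussian chain.

For Borel $\Gamma\subset A_n$,
$$\mathfrak m(\Gamma)=\mathbf 1_\Gamma(\sqrt n\,x)+q\int\pi_n(y,\Gamma)\,\mathfrak m(dy).$$
Since $q<1$, this equation has exactly one finite solution. Thus any chain $X$ started at $\sqrt n\,x$ and using $\pi_n$ in $A_n$ has discounted occupation measure $\mathfrak m$ before its exit time $\nu_n'$ from $A_n$. By (E),
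$$\frac1nE\sum_{k<\nu_n'}q^kf(X_k/\sqrt n)=\frac1nE\sum_{k<\nu_n}q^kf(Z_{k/n})\longrightarrow\mathcal J(Z).\tag{7.2}$$

**Step 4: gluing.** Choose large $n_1<n_2<\cdots$ so that the annuli $A_{n_j}$ are disjoint. On $A_{n_j}$, use the kernel $\pi_{n_j}$ built from $Z^{j\bmod2}$. Elsewhere use the Gaussian kernel.

By (7.1), the resulting chain has profile $(a,b)$ and bounded fourth moments.

For large $|y|$, the radial increment $\hat y\cdot\Delta$ has mean $O(1/|y|)$, second moment bounded below, and bounded fourth moment. Hence it exceeds some $c>0$ with probability at least $c$. Gaussian steps also increase the radius by $c$ with probability at least $c$. So (N) holds if $n_1$ is large.

Suppose the rescaled chain started from $\sqrt n\,x$ converged in law. By Proposition 4 the limit would be a solution, and by (E) the left side of (7.2) would converge. But along $n_{2j}$ it tends to $\mathcal J(Z^0)$, and along $n_{2j+1}$ it tends to $\mathcal J(Z^1)$. This is a contradiction. ∎

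### Part (c)

Take the example (T6) in dimension $d-1$, rescaled to the ball $\{|y|\le\epsilon\}$, where $\epsilon\le1$ will be chosen below. Let $c^\infty$ be the common a.e. limit of the coefficients.

On the cone $\Gamma=\{x=(x',x_d):|x'|<\epsilon x_d\}$, put
$$y=x'/x_d,\qquad J=(I_{d-1},-y),\qquad J^+=J^\top(JJ^\top)^{-1}.$$
Then $Jx=0$, $JJ^+=I$, and the range of $J^+$ is $x^\perp$. Define on $\Gamma$
$$a=U\hat x\hat x^\top+s(y)\,J^+c^\infty(y)(J^+)^\top,$$
where $s(y)>0$ is chosen so that $\operatorname{tr}a=V$. Off $\Gamma$, set
$$a=U\hat x\hat x^\top+\frac{V-U}{d-1}(I-\hat x\hat x^\top).$$
Then $(a,0)$ is a profile with $a(\theta)\theta=U\theta$. Its ellipticity bounds do not depend on $\epsilon$. Define $a^{i,k}$ from $c^{i,k}$ in the same way, so that $a^{i,k}\to a$ a.e.

Let $h^{i,k}(x)=x_du^{i,k}(y)$ and $h^i(x)=x_du^i(y)$. Direct differentiation gives
$$\nabla^2h^{i,k}=x_d^{-1}J^\top(\nabla^2u^{i,k})J.$$
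Since $Ja^{i,k}J^\top$ is a scalar multiple of $c^{i,k}$, we have $a^{i,k}:\nabla^2h^{i,k}=0$ in $\Gamma$.

Suppose (W) holds. Let $G\Subset\Gamma$ be a smooth domain with exit time $\tau_G$, and let $x\in G$. Apply Itô's formula to $h^{i,k}$ and a driftless diffusion with matrix $a^{i,k}$. Let $k\to\infty$, using (T2) and (E). This gives $h^i(x)=Q_x[h^i(Z_{\tau_G})]$ for both $i$. So $w=h^0-h^1$ satisfies
$$w(x)=Q_x[w(Z_{\tau_G})].\tag{7.3}$$
The function $w$ is continuous on $\overline\Gamma$, vanishes on $\partial\Gamma$, and has at most linear growth.

Let $\varphi(x)=2\epsilon^2x_d^2-|x'|^2$. If $\epsilon$ is small, then $L\varphi\le-c$. Also $\varphi\ge c|x|^2$ on $\overline\Gamma$. By Dynkin's formula, $Q_x[\tau_G]$ and $Q_x|Z_{\tau_G}|^2$ are bounded uniformly in $G$.

As $G\uparrow\Gamma$, the exit positions therefore converge a.s. to a point of $\partial\Gamma$, and the variables $w(Z_{\tau_G})$ are uniformly integrable. By (7.3), $w\equiv0$. This contradicts $u^0\ne u^1$. ∎
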